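# Double-cobordism and 4–manifolds in the 5–sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We use pairs of complementary nullcobordisms to solve two problems of Cochran from Kirby's list. There is a smooth closed spin 4–manifold of signature zero which does not embed in $S^5$ even after it is punctured. There is also a smooth closed 4–manifold $X$ which does not embed in $S^5$ although $X\#(S^2\times S^2)$ does.

We show moreover that a second copy of $S^2\times S^2$ never helps, and that a smooth 4–manifold with a locally flat embedding in $S^5$ also has a smooth one.

## 1 Introduction

In this paper we apply the idea of *double-cobordism* to the question of which closed 4–manifolds embed in $S^5$. Orson [12] developed this idea for chain complexes with Poincaré duality in order to study doubly slice knots. Instead of one nullcobordism he asks for two, which are *complementary* in the sense that they split the original complex as a direct sum. Algebraically, metabolic forms are replaced by hyperbolic ones.

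The two sides of a hypersurface in a sphere are complementary in just this way, an observation going back to Hantzsche [6]. We will ask that the splitting also respect cup products, which double $L$–theory does not record. We use the point of view of [12], but none of its theorems.

### 1.1 The punctured and stable embedding problems

A closed oriented 4–manifold $X\subset S^5$ is spin and has signature zero. These two conditions characterise those which embed in $\mathbb R^6$, by Cappell and Shaneson [2]. Cochran [3] showed that they suffice for an embedding in $S^5$ under various hypotheses on the fundamental group, and in [4] that they do not suffice in general.

Write $X^\circ$ for the complement of an open ball, and $X^{(k)}=X\#k(S^2\times S^2)$. There are implications
$$X\text{ embeds}\ \Longrightarrow\ X^{(k)}\text{ embeds}\ \Longrightarrow\ X^\circ\text{ embeds}.$$
Cochran's problems [9, Problem 4.63] concern the two weaker properties. We know of no earlier solution to either.

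**Question 1.1.** (A) Is there a smooth closed spin 4–manifold $X$ of signature zero such that $X^\circ$ does not embed in $S^5$?

(B) Is there an $X$ such that some $X^{(k)}$ embeds smoothly in $S^5$, but $X$ does not?

### 1.2 Complementary nullcobordisms

If $X^\circ$ embeds, then $X\#{-X}$ has a nullcobordism complementary to $X^\circ\times I$. For chain complexes, Orson builds such a complement from a pair of endomorphisms $e$ and $1-e$. We find a quadruple cup product for which no suitable $e$ exists.

**Theorem (4.1).** *There is a smooth closed spin 4–manifold $X$ of signature zero, with $\pi_1(X)\cong\mathbb Z^{50}$, such that $X^\circ$ has no locally flat embedding in any homology 5–sphere.*

Part (B) is the analogue of asking whether a stably hyperbolic object is hyperbolic. Its solution is more delicate. An embedding splits the intersection form into two integral lagrangians, and cup products constrain their reductions modulo each prime. Over a field, lagrangians fall into two families. We arrange that the primes 3 and 5 require opposite families.

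**Theorem (4.2 and 4.3).** *There is a smooth closed 4–manifold $X$ with no locally flat embedding in any homology 5–sphere, such that $X\#(S^2\times S^2)$ embeds smoothly in $S^5$.*

The number of summands here is as large as it can ever need to be.

**Theorem (2.7 and 2.8).** *Let $X$ be a smooth closed 4–manifold. If $X$ has a locally flat embedding in $S^5$, it has a smooth one. If some $X^{(k)}$ embeds in $S^5$, so does $X^{(1)}$.*

The method of gluing two spin nullcobordisms and surgering the union is Cochran's [3], and Theorem 2.6 is a version of it. Our counting arguments follow the pattern used for isotropic subspaces of generic systems of bilinear forms (see [14]). For other instances of cancellation of $S^2\times S^2$, and of its failure, see Hambleton–Kreck [5] and Kreck–Schafer [11].

### 1.3 Organisation

In Section 2 we construct embeddings by surgery. Section 3 is purely algebraic, and produces the alternating forms of degree four that we need. In Section 4 we realise these forms by manifolds and answer Question 1.1.

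## 2 Double-cobordism of 4–manifolds

### 2.1 Conventions

The letter $X$ denotes a smooth, closed, connected, oriented 4–manifold. Embeddings are smooth unless they are called locally flat. Homology has integer coefficients unless others are shown.

For a field $F$, let $\omega_X(x_1,x_2,x_3,x_4)=\langle x_1x_2x_3x_4,[X]\rangle$ be the cup product form on $H^1(X;F)$. A subspace is *isotropic* if the form vanishes identically on it.

We use the fact that a smooth homotopy 5–sphere is diffeomorphic to $S^5$ (see [8]).

### 2.2 Complementary pairs

**Definition 2.1.** Two compact oriented 5–manifolds $U_\pm$ with boundary $X$ are *complementary* if $H_i(X)\to H_i(U_+)\oplus H_i(U_-)$ is an isomorphism for $1\le i\le3$.

A locally flat copy of $X$ in a homology 5–sphere is bicollared [1] and has two *sides* $U_\pm$. These are complementary by the Mayer–Vietoris sequence.

**Lemma 2.2.** *Let $U_\pm$ be complementary. Let $S_\pm\subset H^1(X;F)$ be the image of $H^1(U_\pm;F)$, and let $K_\pm=\ker(H_2(X)\to H_2(U_\pm))$. Then:*

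1. *$H^1(X;F)=S_+\oplus S_-$, and both summands are isotropic for $\omega_X$.*
2. *$H_2(X)=K_+\oplus K_-$, and the intersection form vanishes on both summands.*
3. *If $x,y\in S_\pm$, then $x\cup y$ evaluates to zero on $K_\pm$.*

*Proof.* The splittings follow from the definition. The vanishing statements hold because $[X]$ and the classes in $K_\pm$ bound in $U_\pm$. ∎

**Definition 2.3.** A *complementary pair of groups* for $X$ consists of a spin structure and homomorphisms $f_\pm\colon\pi_1(X)\to G_\pm$ to finitely presented groups, such that:

1. the pushout of $f_+$ and $f_-$ is trivial;
2. $H_i(X)\to H_i(G_+)\oplus H_i(G_-)$ is bijective for $i=1$ and surjective for $i=2$;
3. $[X,f_\pm]=0\in\Omega_4^{\rm Spin}(BG_\pm)$.

### 2.3 Surgery on the two sides

**Lemma 2.4** (Kervaire–Milnor [8, §5])**.** *Let $Z$ be a closed simply connected 5–manifold, smooth or topological. The following procedure ends in a homotopy sphere, whichever embeddings $S^2\times D^3\subset Z$ are used to represent the chosen classes. If $H_2(Z)$ is infinite, do surgery on a generator of a $\mathbb Z$ summand. If it is finite and nonzero, do surgery on any nonzero class. Repeat.*

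The first kind of surgery removes the chosen summand. The second produces a group of rank one with strictly smaller torsion subgroup. The proofs of these facts [8, Lemmas 5.6–5.8] use only Poincaré duality, so they apply in both categories.

In a smooth spin 5–manifold, every spherical class in $H_2$ is represented by an embedded sphere with trivial normal bundle. Surgery on this sphere preserves the fundamental group and the spin condition.

**Lemma 2.5.** *Let $X$ be spin and let $f\colon\pi_1(X)\to G$ be a homomorphism to a finitely presented group. If $(X,f)$ bounds a compact topological spin manifold over $BG$, it bounds a smooth spin manifold $U$ with $\pi_1(U)=G$, the inclusion inducing $f$.*

*Proof.* The map $\Omega_i^{\rm Spin}\to\Omega_i^{\rm TopSpin}$ is bijective for $i\le3$ and injective for $i=4$, by [10]. Compare the reduced Atiyah–Hirzebruch spectral sequences of $BG$. In total degree at most 5 they differ only in the term $H_1(G;\Omega_4)$, which supports no differential. So $\Omega_4^{\rm Spin}(BG)\to\Omega_4^{\rm TopSpin}(BG)$ is injective. Surgeries on 0– and 1–spheres in a smooth nullcobordism now make its fundamental group $G$. ∎

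**Theorem 2.6.** *If $X$ has a complementary pair of groups, then some $X^{(k)}$ embeds in $S^5$ with sides $U_\pm$ such that $\pi_1(U_\pm)=G_\pm$, the inclusions inducing $f_\pm$.*

*Proof.* Choose smooth spin nullcobordisms $U_\pm$ with fundamental groups $G_\pm$. Their union $Z$ is spin and simply connected.

We claim that each class in $H_2(Z)$ is a sum of a spherical class from $U_+$ and one from $U_-$. The condition on $H_1$ shows that the class comes from some $(u_+,u_-)\in H_2(U_+)\oplus H_2(U_-)$. We may subtract $(x,-x)$ for any $x\in H_2(X)$. By the condition on $H_2$, we can therefore assume that $u_\pm$ maps to zero in $H_2(G_\pm)$. Then $u_\pm$ is spherical by Hopf's theorem.

Represent $u_\pm$ by embedded spheres and tube them together along an arc crossing $X$ once. The resulting sphere meets $X$ in a trivial circle. Surgery on it replaces the pair $(S^2\times D^3,S^1\times D^3)$ by $(D^3\times S^2,D^2\times S^2)$.

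The hypersurface is thereby surgered along a trivial circle. It remains spin, so it becomes $X^{(1)}$. Each side loses a neighbourhood of a 2–disc, so its fundamental group is unchanged. Our hypotheses therefore persist, and we can carry out the whole procedure of Lemma 2.4 in this way. ∎

**Theorem 2.7.** *If $X$ has a locally flat embedding in $S^5$, then it has a smooth embedding in $S^5$.*

*Proof.* Suppose $X$ lies in a topological homotopy 5–sphere with sides $U_\pm$. Use Lemma 2.5 to replace $U_+$ by a smooth spin manifold $U'_+$ with the same fundamental group $G_+$. Then $Z=U'_+\cup_XU_-$ is simply connected.

Since the original sides were complementary, $H_1(X)\to H_1(G_+)\oplus H_1(U_-)$ is bijective and $H_2(X)\to H_2(G_+)\oplus H_2(U_-)$ is surjective. As in the previous proof, it follows that every class in $H_2(Z)$ is represented by a sphere in $U'_+$. These conditions are unaffected by surgery on such a sphere. So the procedure of Lemma 2.4 can be performed smoothly inside $U'_+$.

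We obtain a homotopy sphere containing $X$ in which one side is smooth. Repeating the argument on the other side gives a smooth homotopy sphere containing $X$ smoothly. ∎

### 2.4 Removing copies of $S^2\times S^2$

**Theorem 2.8.** *If $X^{(k)}$ embeds in $S^5$ for some $k\ge0$, then $X^{(1)}$ embeds in $S^5$.*

*Proof.* For $k=0$, take the connected sum with the standard $S^2\times S^2\subset S^5$. It remains to show that if $k\ge2$ and $X^{(k)}$ embeds, then $X^{(k-1)}$ embeds.

Let $\Lambda\subset H_2(X^{(k)})$ be the homology of two of the $S^2\times S^2$ summands. Identify it with $\mathbb Z^2\otimes\mathbb Z^2$, so that
$$(u\otimes v)\cdot(u'\otimes v')=\det(u,u')\det(v,v').$$
The Seifert form $\theta(x,y)=\operatorname{lk}(x^+,y)$ on $\Lambda$ satisfies $\theta(x,y)+\theta(y,x)=\pm x\cdot y$. It is therefore nonzero modulo every prime.

By Smith normal form, a map of lattices which is nonzero modulo every prime sends some primitive vector to a primitive vector. Apply this twice to the trilinear form $\theta(x,u\otimes v)$. We obtain primitive $u,v$ and a class $x\in\Lambda$ with $\theta(x,u\otimes v)=1$.

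The group $SL_2(\mathbb Z)\times SL_2(\mathbb Z)$ carries the class of a standard sphere to $u\otimes v$. By Wall [15], every isometry of $\Lambda$ is induced by a diffeomorphism of $\#2(S^2\times S^2)$. So $u\otimes v$ is represented by a sphere $\Sigma\subset X^{(k)}$ on which surgery yields $X^{(k-1)}$.

Do surgery on $\Sigma$ in the pair $(S^5,X^{(k)})$. This embeds $X^{(k-1)}$ in a simply connected spin manifold $Z$. Since $\theta(\Sigma,\Sigma)=0$, linking with $\Sigma$ gives an isomorphism $H_2(Z)\cong\mathbb Z$. The pushoff $x^+$ is a generator, and it is represented by a sphere disjoint from the hypersurface. Surgery on that sphere turns $Z$ into $S^5$. ∎

**Corollary 2.9.** *The following are equivalent: $X^{(1)}$ embeds smoothly in $S^5$; some $X^{(k)}$ has a locally flat embedding in $S^5$; $X$ has a complementary pair of groups.*

*Proof.* The fundamental groups of the sides of a smooth embedding of $X^{(k)}$ form a complementary pair for $X$. Indeed, the additional classes in $H_2$ are spherical, and $X^{(k)}$ is spin bordant to $X$ over $B\pi_1(X)$. Now apply Theorems 2.6–2.8. ∎

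Following Hillman [7], call an embedding *bi-epic* if both maps $\pi_1(X)\to\pi_1(U_\pm)$ are surjective. Connected sums of bi-epic embeddings are bi-epic. Write
$$H_1(X)=A_+\oplus A_-,\qquad A_\pm=\ker(H_1(X)\to H_1(U_\mp)).$$

**Lemma 2.10.** *Given a bi-epic embedding $X\subset S^5$, each $a\in A_+$ is represented by a circle on which surgery can be performed inside $S^5$. The new embedding is bi-epic, with summands $A_+/\langle a\rangle$ and $A_-$. The same holds with signs reversed.*

*Proof.* By surjectivity, we can correct a loop representing $a$ by commutators until it is nullhomotopic in $U_-$. It then bounds an embedded disc in $U_-$, by general position. Transfer a neighbourhood of this disc to $U_+$. This kills the loop in $\pi_1(U_+)$ and leaves $\pi_1(U_-)$ unchanged. ∎

## 3 Hyperbolic forms of degree four

By analogy with the bilinear case, call an alternating 4–form *hyperbolic* if its vector space is a direct sum of two isotropic subspaces.

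### 3.1 A form whose diagonal has no complement

The diagonal is isotropic for $\omega\oplus-\omega$. When 2 is invertible, the antidiagonal is an isotropic complement. In characteristic two there may be none.

**Proposition 3.1.** *There is an alternating 4–form $\omega$ on $V=\mathbb F_2^{50}$ such that no endomorphism $e$ of $V$ satisfies $e^*\omega=(e-1)^*\omega$.*

*Proof.* Fix $e$. The equation is linear in $\omega$, and its rank is that of $\Lambda^4e-\Lambda^4(e-1)$. Put $e$ in triangular form over $\overline{\mathbb F}_2$. This operator is then triangular, with diagonal entries
$$\prod_{i\in I}\lambda_i-\prod_{i\in I}(\lambda_i-1),\qquad |I|=4,$$
where the $\lambda_i$ are the eigenvalues of $e$.

After possibly exchanging $e$ and $e-1$, we may choose 25 indices with $\lambda_i\ne1$. For these put $t_i=\lambda_i/(\lambda_i-1)$, so $t_i\neq1$. The entry at a set $I$ of such indices vanishes exactly when $\prod_It_i=1$.

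This cannot happen for all five 4–element subsets of a 5–element set. If it did, the five $t_i$ would have a common value $t$ with $t^4=1$, and then $t=1$. So the rank is at least $\binom{25}{5}/21=2530$.

There are $2^{2500}$ endomorphisms. The proportion of forms $\omega$ admitting one is therefore at most $2^{-30}$. ∎

### 3.2 Forms with a rigid splitting

For a large integer $N$, set
$$s=N^3,\qquad c=N^4,\qquad a=N^5.$$
Let $C=\{1,\dots,c\}$, let $D=\{d_1,\dots,d_6\}=\{c+1,\dots,c+6\}$, and put $J=C\cup D$. Define
$$I_j=\{1,\dots,a\}\quad(j\in C),\qquad I_j=C\quad(j\in D).$$

Let $F=\mathbb F_\ell$ with $\ell\in\{3,5\}$. Let $V=V_+\oplus V_-$, where $V_\pm=F^a$ has coordinate functions $z_i^\pm$. For $j\in J$, write $p_j^\pm\colon V\to F^{I_j}$ for the map with components $z_i^\pm$, $i\in I_j$.

Fix any alternating 4–form $\omega_0$ on $V$. Given alternating 3–forms $\alpha_j^\pm$ on $F^{I_j}$, which we pull back along $p_j^\pm$, put
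$$\omega=\omega_0+\sum_{j\in J}\left(\alpha_j^+\wedge z_j^-+\alpha_j^-\wedge z_j^+\right).$$

**Lemma 3.2.** *For all sufficiently large $N$ and every $\omega_0$, the forms $\alpha_j^\pm$ can be chosen so that the following hold for both signs.*

1. *If $S\subset V$ is isotropic for $\omega$ and $\dim p_j^\pm(S)>s$, then $z_j^\mp$ vanishes on $S$.*
2. *If $W\subset V_\pm$ has codimension at most $r=2s+6$, then the following map is surjective:*
$$\Lambda^2W\longrightarrow\bigoplus_{j\in J}(F^{I_j})^*,\qquad x\wedge y\longmapsto\big(\alpha_j^\pm(x,y,-)\big)_j .$$

*Proof.* Choose the forms independently and uniformly at random.

If (1) fails, it fails for a subspace $S$ spanned by $s+2$ vectors. Fix $j$, a sign, and such a subspace with $\dim p_j^\pm(S)>s$ and $z_j^\mp|_S\ne0$. The components of $p_j^\pm$ restrict to at least $s+1$ independent functionals on $S$. Their span has an $s$–dimensional subspace not containing $z_j^\mp|_S$. So the linear map
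$$\alpha_j^\pm\longmapsto(\alpha_j^\pm\wedge z_j^\mp)|_S$$
has rank at least $\binom s3$. Conditioning on the other forms, $S$ is isotropic with probability at most $\ell^{-\binom s3}$. Hence (1) fails with probability at most
$$2(c+6)\,\ell^{\,2a(s+2)-\binom s3}.$$

If (2) fails, there are $W$ and vectors $v_j\in F^{I_j}$, not all zero, such that $\sum_j\alpha_j^\pm(-,-,v_j)$ vanishes on $W$.

First fix $W$ and $(v_j)$ with $v_j\neq0$ for some $j\in C$. Choose a subspace of $W$ of dimension $a-r-1$ which does not contain $v_j$. The restriction of $\alpha_j^\pm(-,-,v_j)$ to it is uniformly distributed. So this case occurs with total probability at most
$$2\,\ell^{\,ra+(c+6)a-\binom{a-r-1}2}.$$

Otherwise $v_j=0$ for all $j\in C$. The condition then involves only six vectors in $F^C$ and the projection of $W$ to $F^C$, which has codimension at most $r$. The same argument gives the bound
$$2\,\ell^{\,rc+6c-\binom{c-r-1}2}.$$

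The three exponents are asymptotic to $-N^9/6$, $-N^{10}/2$ and $-N^8/2$. So all three bounds tend to zero. ∎

The subspaces $V_+$ and $V_-$ are isotropic for $\omega-\omega_0$. We now show that any hyperbolic splitting of $\omega$ must resemble this one.

**Proposition 3.3.** *Choose $\omega$ as in Lemma 3.2, and let $V=S_+\oplus S_-$ be a splitting into isotropic subspaces. After possibly exchanging $S_+$ and $S_-$, the following hold.*

1. *The functionals $z_j^\mp$, $j\in J$, vanish on $S_\pm$. The functionals $z_j^\pm$, $j\in J$, are linearly independent on $S_\pm$.*
2. *The subspace $W_\pm=\{x\in S_\pm\cap V_\pm\mid z_j^\pm(x)=0\text{ for }j\in D\}$ has codimension at most $2s+6$ in $V_\pm$.*

*Proof.* One summand projects to a subspace of $V_+$ of dimension at least $a/2>s$. Call it $S_+$. By Lemma 3.2(1), $z_j^-$ vanishes on $S_+$ for $j\in C$.

These $c>s$ functionals are therefore independent on $S_-$. So $\dim p_j^-(S_-)>s$ for every $j\in J$, and hence $z_j^+$ vanishes on $S_-$ for every $j\in J$. Those functionals are in turn independent on $S_+$. The same argument shows that $z_j^-$ vanishes on $S_+$ for every $j\in J$. This proves (1).

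Since $z_1^\pm$ is nonzero on $S_\pm$, Lemma 3.2(1) shows that the projection of $S_\pm$ to $V_\mp$ has dimension at most $s$. Thus $\dim S_\mp\le a+s$, so $\dim S_\pm\ge a-s$. It follows that $\dim(S_\pm\cap V_\pm)\ge a-2s$, which gives (2). ∎

### 3.3 The two families of lagrangians

For a lattice $L$, write $L_\ell=L\otimes\mathbb F_\ell$.

**Lemma 3.4.** *Let $H$ be a lattice with a unimodular symmetric form. Suppose $H=L\oplus L'=P\oplus P'$, and that the form vanishes on all four summands. Then the parity of $\dim(L_\ell\cap P_\ell)$ is the same for all odd primes $\ell$.*

*Proof.* Let $H$ have rank $2m$. Each splitting provides a hyperbolic basis, so there is an isometry $g$ of $H$ with $gP=L$.

Work over $\mathbb F_\ell$ and put $n=\dim(L_\ell\cap P_\ell)$. There is a hyperbolic basis $e_i,f_i$ with
$$P_\ell=\langle e_1,\dots,e_m\rangle,\qquad L_\ell=\langle e_1,\dots,e_n,f_{n+1},\dots,f_m\rangle.$$
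Exchanging $e_i$ and $f_i$ for $i>n$ carries $P_\ell$ to $L_\ell$ and has determinant $(-1)^{m-n}$. An isometry preserving $P_\ell$ has determinant 1. Hence $(-1)^{m-n}\equiv\det g\pmod\ell$, and the integer $\det g=\pm1$ does not depend on $\ell$. ∎

## 4 Double-cobordism obstructs embeddings in $S^5$

### 4.1 A punctured manifold that does not embed

**Theorem 4.1.** *There is a spin 4–manifold $X$ of signature zero, with $\pi_1(X)\cong\mathbb Z^{50}$, such that $X^\circ$ has no locally flat embedding in a homology 5–sphere.*

*Proof.* Write the form $\omega$ of Proposition 3.1 as a sum of coordinate 4–forms. Take the connected sum of one 4–torus for each term and 50 copies of $S^1\times S^3$. Map it to $T^{50}$ using the corresponding coordinate tori and the 50 coordinate circles.

Finitely many spin surgeries on circles make this map an isomorphism on $\pi_1$. The result $X$ is spin and has signature zero. By bordism invariance, $\omega_X=\omega$ on $V=H^1(X;\mathbb F_2)$.

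Suppose $X^\circ$ embeds. After shrinking it slightly we can thicken it to $X^\circ\times I$, whose boundary is a locally flat copy of $X\#{-X}$. This side contributes the diagonal in $H^1(X\#{-X};\mathbb F_2)=V\oplus V$. By Lemma 2.2, the diagonal has a complement which is isotropic for $\omega\oplus-\omega$.

Every complement of the diagonal has the form $\{(ev,(e-1)v)\mid v\in V\}$ for some endomorphism $e$. It is isotropic exactly when $e^*\omega=(e-1)^*\omega$. This contradicts the choice of $\omega$. ∎

### 4.2 A manifold that embeds stably

Keep the notation of Section 3.2. Let $T=T_+\oplus T_-$, where $T_\pm=(\mathbb Z/15)^a$ has basis $\varepsilon_i^\pm$. For $\ell=3,5$, identify $\operatorname{Hom}(T,\mathbb F_\ell)$ with $V$ by setting $z_i^\pm(x)=x(\varepsilon_i^\pm)$.

A *block* is a product $Y\times S^1$, where $Y$ is a closed oriented 3–manifold with $H_1(Y)$ free. Write $t$ for the class of the circle factor. We list some blocks, each with a homomorphism $h$ from its first homology to $T$.

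- The block $B'=T^3\times S^1$ has $h(g_i)=\varepsilon^+_{d_{3+i}}$ and $h(t)=\varepsilon^-_{d_4}$. Here $g_1,g_2,g_3$ is the standard basis of $H_1(T^3)$.
- The block $B''=T^3\times S^1$ has
$$h(g_i)=10\,\varepsilon^+_{d_i}+6\,\varepsilon^-_{d_i},\qquad h(t)=6\,\varepsilon^+_{d_1}+10\,\varepsilon^-_{d_1}.$$
- For each sign and each $j\in J$, there is a block $B_j^\pm=Y_j^\pm\times S^1$ with $H_1(Y_j^\pm)=\mathbb Z^{I_j}$. The map $h$ sends the basis vector indexed by $i$ to $\varepsilon_i^\pm$, and sends $t$ to $\varepsilon_j^\mp$.

It remains to choose the $Y_j^\pm$. For each $\ell\in\{3,5\}$, let $\omega_0$ be the form on $V$ induced by the cup products of $B'$ and $B''$, and choose forms $\alpha_j^\pm$ by Lemma 3.2. Lift each pair of forms, modulo 3 and modulo 5, to a single integral form. By Sullivan [13], every integral alternating 3–form is the triple cup product of a closed oriented 3–manifold with free first homology. Take $Y_j^\pm$ to be such a manifold.

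Let $M$ be the connected sum of all the blocks. The homomorphism $h\colon H_1(M)\to T$ is surjective.

**Theorem 4.2.** *There is a manifold $X$, obtained from $M$ by surgery on circles representing a basis of $\ker h$, such that $X\#(S^2\times S^2)$ embeds in $S^5$.*

*Proof.* We begin with $B''$. Spin surgeries on the four circles $15g_i$ and $15t$ give a manifold $Q$ with $\pi_1(Q)=(\mathbb Z/15)^4$. The map $h$ identifies this group with $G_+\times G_-$, where $G_\pm\subset T_\pm$ and
$$G_+\cong(\mathbb Z/3)^3\times\mathbb Z/5,\qquad G_-\cong(\mathbb Z/5)^3\times\mathbb Z/3 .$$

We check that the two projections form a complementary pair of groups. The conditions on the pushout and on $H_1$ are clear. The groups $H_2(G_+)=(\mathbb Z/3)^3$ and $H_2(G_-)=(\mathbb Z/5)^3$ are each generated by the three coordinate tori of $T^3$. These tori therefore generate the direct sum, by the Chinese remainder theorem.

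For a group $G$ of odd order, $\Omega_4^{\rm Spin}(BG)$ is detected by the signature and by $H_4(G)$. The signature of $Q$ is zero. The map from $B''$ to each Sylow subgroup of $G_\pm$ factors through $T^3$ or $S^1$, so the class in $H_4(G_\pm)$ is zero too.

Theorem 2.6 now gives a bi-epic embedding of some $Q^{(k)}$, with $A_\pm=G_\pm$.

Next consider any other block $Y\times S^1$. The manifold $Y$ bounds a 4–manifold $R$ built from a ball and evenly framed 2–handles. The double of $R$ is a connected sum of copies of $S^2\times S^2$, so $R$ embeds in $S^5$. Thus $Y\times S^1$ embeds as the boundary of a tubular neighbourhood of $Y$, framed by $R$.

Both $R$ and $S^5\setminus R$ are simply connected, the latter by general position. Hence $\pi_1(S^5\setminus Y)=\mathbb Z$, and the embedding is bi-epic with summands $H_1(Y)$ and $\langle t\rangle$. Label its sides so that $h(A_\pm)\subset T_\pm$.

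Take the connected sum of all these embeddings. The map $h$ sends its summands $A_\pm$ onto $T_\pm$ and is injective on their torsion subgroups. So the kernel of $h$ on each of $A_+$ and $A_-$ is free abelian. Apply Lemma 2.10 to a basis of each kernel.

The circles can be isotoped off the $S^2\times S^2$ summands and off the earlier surgeries. Together with the first four circles, they represent a basis of $\ker(h\colon H_1(M)\to T)$. We have thus embedded $X^{(k)}$ for a manifold $X$ of the required form. Theorem 2.8 completes the proof. ∎

### 4.3 The obstruction

**Theorem 4.3.** *The manifold $X$ of Theorem 4.2 has no locally flat embedding in a homology 5–sphere.*

*Proof.* We first compute the relevant cup products. We have $H_1(X)=T$, so $H^1(X;\mathbb F_\ell)=V$. By bordism invariance, $\omega_X$ is the form $\omega$ of Section 3.2.

Let $E$ be the exterior of the surgery circles in $M$. These circles form a rational basis of $H_1(M)$. The exact sequences of $(X,E)$ and $(M,E)$ therefore show that $H_2(E)\cong H_2(X)$, and that $H_2(E)\to H_2(M)$ is surjective with finite kernel. So
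$$H:=H_2(X)/\text{torsion}\cong H_2(M)\cong H^2(M),$$
compatibly with intersection forms. For $x,y\in V$, the evaluation of $x\cup y$ on $H_2(X)$ is given by the product $x\cup y\in H^2(M;\mathbb F_\ell)=H_\ell$.

On each block, $H^2(Y\times S^1)=H^2(Y)\oplus(H^1(Y)\otimes\tau)$, where $\tau$ generates $H^1(S^1)$. Summing over the blocks gives a splitting $H=P\oplus P'$ into lagrangians, with $P=\bigoplus H^2(Y)$. If $x_Y$ denotes restriction to $Y$, the component of $x\cup y$ on this block is
$$x_Y\cup y_Y\;+\;\big(y(t)\,x_Y-x(t)\,y_Y\big)\otimes\tau.\tag{4.1}$$
Put $n=\sum_{j\in J}|I_j|$. Then $P$ has rank $2n+6$.

Now suppose that $X$ embeds. By Lemma 2.2(2), the sides give a splitting $H=L\oplus L'$ into integral lagrangians.

Fix $\ell\in\{3,5\}$. The sides also give an isotropic splitting $V=S_+\oplus S_-$, which we label as in Proposition 3.3. Let $L_\pm\subset H_\ell$ be the reduction of the lagrangian belonging to the same side as $S_\pm$. Thus $\{L_+,L_-\}=\{L_\ell,L'_\ell\}$, in an order which may depend on $\ell$. By Lemma 2.2(3), a product of two elements of $S_\pm$ is orthogonal to $L_\pm$, and so lies in $L_\pm$.

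Call $B'$ or $B''$ *positive* at $\ell$ if its classes $g_i$ are detected by $z^+$–coordinates and $t$ by a $z^-$–coordinate. Call it *negative* in the reverse case. Then $B'$ is positive at both primes, while $B''$ is positive at 3 and negative at 5. Let $\nu_+$ and $\nu_-$ be the numbers of positive and negative blocks among these two. We claim that
$$\dim(L_\pm\cap P_\ell)=n+3\nu_\pm.\tag{4.2}$$
Since $L_+\cap L_-=0$ and $\dim P_\ell=2n+6$, it suffices to prove the inequality $\ge$. We do so for the sign $+$, the other being symmetric.

First take $x,y\in W_+$. They restrict to zero on $B'$, on $B''$ and on every $Y_j^-$, and they vanish on the class $t$ of every $B_j^+$. By (4.1), the product $x\cup y$ lies in $\bigoplus_jH^2(Y_j^+;\mathbb F_\ell)$, where its components are $\alpha_j^+(x,y,-)$. By Proposition 3.3(2) and Lemma 3.2(2), these products span that $n$–dimensional subspace. It is therefore contained in $L_+\cap P_\ell$.

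Next take a positive torus block, whose classes $g_1,g_2,g_3$ are detected by three coordinates $z_d^+$ with $d\in D$. By Proposition 3.3(1), choose $x_1,x_2,x_3\in S_+$ dual to these coordinates, with all other $z_j^+$, $j\in J$, equal to zero. All the $z_j^-$, $j\in J$, vanish on the $x_i$ as well. Consequently:

- on each $B_j^+$, and on each positive torus block, $x_i(t)=0$;
- on $B_j^-$ with $j\in C$, we have $x_i(t)=z_j^+(x_i)=0$;
- on $B_j^-$ with $j\in D$, and on a negative torus block, $(x_i)_Y=0$.

By (4.1), the three products $x_i\cup x_{i'}$ with $i<i'$ lie in $P_\ell$. Their components on the chosen block form a basis of $H^2(T^3;\mathbb F_\ell)$, and their components on the other torus block are zero. So each positive torus block contributes three further independent elements of $L_+\cap P_\ell$. This proves (4.2).

At $\ell=3$ the two dimensions in (4.2) are $n+6$ and $n$. At $\ell=5$ both are $n+3$. Whichever way the sides are labelled at the two primes, we obtain
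$$\dim(L_3\cap P_3)\equiv n,\qquad\dim(L_5\cap P_5)\equiv n+1\pmod2.$$
This contradicts Lemma 3.4. ∎

We close with some remarks on the scope of these arguments.

**Remark.**

1. The obstruction in Theorem 4.3 disappears after one stabilisation, as it must. The new hyperbolic plane has an isometry of determinant $-1$ which fixes every product of degree one classes. Cup products then no longer determine the family of a lagrangian.

2. The manifolds of Theorems 4.1 and 4.2 come from counting arguments, and we have not tried to make them small. It would be interesting to have explicit examples, or an answer to Question 1.1(B) with finite fundamental group.

3. Corollary 2.9 characterises stable embeddability by the existence of a pair of groups. It is not an algorithm. We also do not give a corresponding characterisation of the manifolds that embed without stabilisation. Theorem 4.3 shows that any such characterisation must include a further condition on the integral intersection form.
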